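\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\cV}{\mathcal V}
\newcommand{\hV}{\widehat{\mathcal V}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\fD}{\mathfrak D}
\newcommand{\vac}{\mathbf 1}
\newcommand{\uast}{\mathbin{\overline{\ast}}}
\newcommand{\dast}{\mathbin{\underline{\ast}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\allowdisplaybreaks

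\title{Twisted regular representations and bimodules\\ for arbitrary automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the twisted regular representation of a vertex operator algebra for any pair of automorphisms. They need not commute, have finite order, or be semisimple. This gives bimodules over higher twisted Zhu algebras and a fusion rules theorem in the same generality. We prove Dong and Jiang's conjecture for every automorphism, and we decompose the quotient by the circle products alone into Dong--Jiang bimodules.
\end{abstract}

\section{Introduction}

Let $V$ be a vertex operator algebra and $g$ an automorphism of order $T$. Generalizing Zhu's algebra \cite{Z96}, Dong, Li and Mason \cite{DLM98} attached to each $n\in\frac1T\N$ an associative algebra $A_{g,n}(V)$. It describes the modes of degree zero on vectors of level at most $n$ in a $g$-twisted module. The modes of degree $n-m$ are described by the bimodules
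\[
A_{g,n,m}(V)=V/\bigl(O'_{g,n,m}(V)+O''_{g,n,m}(V)+O'''_{g,n,m}(V)\bigr)
\]
of Dong and Jiang \cite{DJ08a,DJ08b}. The first subspace is spanned by explicit circle products and translation relations. The other two are added to make the products associative and well defined, and Dong and Jiang conjectured that they lie in the first.

Li \cite{Li22} approached the untwisted conjecture through his regular representations \cite{Li02}. Han, Xiao and Xu \cite{HXX25} removed $O'''_{g,n,m}(V)$, and the conjecture was then proved by Y.~Zhu \cite{Zhu25} and by Xu and Han \cite{XH25}. Using the twisted regular representations of Li and Sun \cite{LS23}, Zhu also attached two families of bimodules, $A^\dagger$ and $A^\diamond$, to a twisted module and a pair of automorphisms.

These results require automorphisms that commute and have finite order. So do the fusion rules theorems in \cite{GLZ24,Zhu24,Xu26}. Outside this range, van Ekeren \cite{vE11} defined higher Zhu algebras for gradings by subgroups of $\mathbb R/\Z$, and Huang and Yang \cite{HY19} defined the level zero algebra for a general automorphism. Huang \cite{H26} constructed tensor products of twisted modules for abelian groups, and Du \cite{Du26} used branched covers to obtain identities for intertwining operators when the group is finite.

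In this paper we remove both restrictions. Let $g_0,g_1$ be any automorphisms, put $g_\infty=g_1g_0$, and let $W$ be a weak $g_1$-twisted module. (In \cite{Zhu25} the triple $(g_0,g_1,g_\infty)$ is written $(g_1,(g_1g_2)^{-1},g_2^{-1})$.) The levels $m,n\ge0$ are now complex numbers, ordered lexicographically. Since $V$ has no common eigenspace decomposition, we work with the space $\cV$ of multivalued $V$-valued functions on $\C\setminus\{0,1\}$ with monodromies $g_0$ and $g_1$. Vanishing conditions at $0$ and $\infty$ cut out a subspace $\cV^{n,m}$, and we set
\[
O^\dagger_{n,m}(W)=\operatorname{span}\{\Res_{z=1}Y_W(s,z)w\mid s\in\cV^{n,m},\ w\in W\},\qquad
A^\dagger_{n,m}(W)=W/O^\dagger_{n,m}(W).
\]
For commuting automorphisms of finite order this is Zhu's space.

We show that $A^\dagger_{n,m}(W)$ is always an $A_{g_\infty,n}(V)$-$A_{g_0,m}(V)$-bimodule (Theorem~\ref{thm:bimodule}). It computes the intertwining maps between generalized Verma modules, and $O^\dagger_{n,m}(W)$ is exactly the common kernel of intertwining maps at level $(n,m)$ (Theorem~\ref{thm:fusion}). If $V$ is $C_2$-cofinite and of CFT type, the bimodules of finitely generated modules are finite-dimensional. We deduce that tensor products of twisted modules exist, with no condition on the group generated by $g_0$ and $g_1$ (Theorem~\ref{thm:finite} and Corollary~\ref{cor:tensor}).

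For $W=V$ we prove Dong and Jiang's conjecture for every automorphism $g$ (Theorem~\ref{thm:DJ}). When $g$ is not semisimple, the translation relations must be corrected by the logarithm of its unipotent part. We also obtain a finer statement, which appears to be new even for $g=1$ (Theorem~\ref{thm:decomp}):
\[
A^\dagger_{n,m}(V)\cong\bigoplus_{-m\le d\le n}A_{g,\,\min(n,m+d),\,\min(m,n-d)}(V).
\]
Addabbo and Barron \cite{AB23} showed that the translation relations cannot be omitted in general, and the span of the circle products is studied further in \cite{VW26}. The formula above says exactly what the translation relations remove.

The strategy of identifying the dual of a bimodule with a vacuum space of a regular representation is Li's \cite{Li22}, and was carried to the twisted case in \cite{Zhu25}. The use of equivariant sections to describe twisted modules comes from \cite{FS04,B16}. We combine these with the Riemann--Hilbert correspondence and a direct rationality argument, which needs no conformal vector. Intertwining maps are defined algebraically here, and we do not compare them with the analytic definition of Du and Huang \cite{DH25}.

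Section~2 sets up twisted modules and the space $\cV$. Sections~3 and~4 treat $A^\dagger_{n,m}(W)$ and $A^\diamond_{n,m}(W)$. Section~5 concerns fusion rules, and Section~6 concerns the conjecture.

\section{Preliminaries}

Throughout, $V=\bigoplus_{k\in\Z}V_k$ is a graded vertex algebra over $\C$, with grading operator $L_{(0)}$ and translation operator $L_{(-1)}$. Automorphisms preserve the grading, and the conformal vector $\omega$ if one is given. A subspace is \emph{stable} if it is finite-dimensional, graded, and preserved by the automorphisms under discussion. We assume that $V$ is the union of its stable subspaces. This is automatic for a vertex operator algebra.

Order $\C$ by real parts first and then by imaginary parts. Let $\lambda(m,\alpha)$ be the largest element of $\alpha+\Z$ that is at most $m$, and put $\lfloor m\rfloor=\lambda(m,0)$. Note that $\lambda(m,\alpha)>m-1$.

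For an automorphism $g$, let $V_g^\alpha$ be the generalized eigenspace with eigenvalue $e^{2\pi i\alpha}$. There is a locally nilpotent derivation $N_g$ with $g=e^{2\pi i(\alpha+N_g)}$ on $V_g^\alpha$. Set
\[
D_g=L_{(-1)}+L_{(0)}+N_g .
\]

Let $R=\C[z,z^{-1},(z-1)^{-1}]$, and put $\xi_0=z$, $\xi_1=z-1$, $\xi_\infty=z^{-1}$. For $P\in\{0,1,\infty\}$ let $\K_P=\C((\xi_P))$, and let $\iota_P$ denote expansion at $P$. Let $\hV_{g,P}$ be the $\K_P$-span of the expressions $z^{\alpha+N_g}a$ with $a\in V_g^\alpha$. For $P=1$, replace $z$ by $z-1$ in these expressions. The space $\hV_{g,P}$ is closed under the products
\begin{equation}\label{eq:prod}
s_{[j]}t=\Res_x x^jY(s(z+x),x)t(z)=\sum_{i\ge0}\frac1{i!}(\partial_z^is)_{(j+i)}t .
\end{equation}

\begin{definition}
A \emph{$g$-twisted module at $P$} is a vector space $M$ with a $\K_P$-linear map $Y_M(\cdot,z)\colon\hV_{g,P}\to\Hom(M,M((\xi_P)))$ such that $Y_M(\vac,z)=\mathrm{id}$ and, for all $s,t$ and all large $k$,
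\begin{gather}
(y-z)^k[Y_M(s,y),Y_M(t,z)]=0,\label{eq:loc}\\
\bigl((y-z)^kY_M(s,y)Y_M(t,z)\bigr)\big|_{y=z+x}=x^k\sum_jY_M(s_{[j]}t,z)x^{-j-1}.\label{eq:ass}
\end{gather}
\end{definition}

Multiplying $s$ or $t$ by a scalar series multiplies both sides of each identity by the same factor. So it suffices to check the identities on a $\K_P$-spanning set.

For $P=0$ we obtain the weak $g$-twisted modules, with logarithms as in \cite{B16}. We also call them \emph{left modules}. For $P=1$ we obtain the same notion in the variable $x=z-1$. For $P=\infty$ we obtain \emph{right modules}, whose operators we write on the right. By the usual delta-function calculation, \eqref{eq:loc} and \eqref{eq:ass} are together equivalent to the Borcherds identity
\begin{equation}\label{eq:Bor}
Y_M(s_{[j]}t,z)=\Res_y\bigl((y-z)^jY_M(s,y)Y_M(t,z)-(-z+y)^jY_M(t,z)Y_M(s,y)\bigr),\quad j\in\Z,
\end{equation}
which for $P=1$ is read in the variables $y-1$ and $z-1$. For $P=0$ and $g$ of finite order, this is the twisted Jacobi identity.

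For $d\in\C$ put $\sigma_d(a)=z^{L_{(0)}+N_g-d-1}a$ if $a\in V_g^{-d}$, and $\sigma_d(a)=0$ on the other generalized eigenspaces. The \emph{mode of degree $d$} on a left or right module is $o_d(a)=\Res_zY_M(\sigma_d(a),z)$. Thus
\[
Y_M(z^{L_{(0)}+N_g+\alpha}a,z)=\sum_do_d(a)z^{d+\alpha}\qquad(a\in V_g^\alpha).
\]
For $a\in V_g^\alpha$, $\psi\in z^\alpha R$ and $b\in V$, define
\[
a[\psi]b=\Res_x\psi(1+x)\,Y\bigl((1+x)^{L_{(0)}+N_g}a,x\bigr)b .
\]

\begin{lemma}\label{lem:modes}
Write $\iota_\infty\psi=\sum_ec_ez^{-e-1}$ and $\iota_0\psi=\sum_ec'_ez^{-e-1}$. On every left or right module,
\begin{gather}
o_d(a[\psi]b)=\sum_ec_e\,o_e(a)o_{d-e}(b)-\sum_ec'_e\,o_{d-e}(b)o_e(a),\label{eq:B}\\
o_d(D_ga)=d\,o_d(a).\label{eq:D}
\end{gather}
Conversely, modes that satisfy the truncation condition, $o_d(\vac)=\delta_{d,0}$ and \eqref{eq:B} define a module.
\end{lemma}

\begin{proof}
We may assume $\psi=z^\lambda(z-1)^j$ with $\lambda\in\alpha+\Z$, and $b\in V_g^\mu$. Let $s=z^{L_{(0)}+N_g+\lambda}a$ and $t=z^{L_{(0)}+N_g+\mu}b$. The conjugation formula
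\[
Y(z^{L_{(0)}+N_g}c,x)\,z^{L_{(0)}+N_g}=z^{L_{(0)}+N_g}\,Y(c,x/z)
\]
gives $s_{[j]}t=z^{L_{(0)}+N_g+\lambda+\mu+j+1}(a[\psi]b)$. So \eqref{eq:B} is the coefficient of $z^{d+\lambda+\mu+j+1}$ in \eqref{eq:Bor}. Such $s$ and $t$ span $\hV_{g,P}$, which gives the converse.

Taking $t=\vac$ in \eqref{eq:ass} gives
\begin{equation}\label{eq:der}
Y_M\bigl((L_{(-1)}+\partial_z)s,z\bigr)=\partial_zY_M(s,z).
\end{equation}
For $s=z\sigma_d(a)$ we have $(L_{(-1)}+\partial_z)s=\sigma_d((D_g-d)a)$. Taking residues proves \eqref{eq:D}.
\end{proof}

For a left module $M$ and a right module $M'$, set
\[
\Omega_m(M)=\{u\mid o_d(V)u=0\text{ for }d<-m\},\qquad
\Omega_n(M')=\{u'\mid u'o_d(V)=0\text{ for }d>n\}.
\]
These spaces vanish when the index is negative. For $a\in V_g^\alpha$, $m,n\in\C$ and $p\ge0$, put $\lambda=\lambda(m,\alpha)$, $\lambda'=\lambda(n,-\alpha)$ and $l=\lambda+n-p+1$. Define
\[
a\circ_{g,m}^nb=a\bigl[z^\lambda(z-1)^{-\lambda-\lambda'-2}\bigr]b,\qquad
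a*_{g,m,p}^nb=a\Bigl[z^\lambda\sum_{i=0}^{\lfloor p\rfloor}\binom{-l}{i}(z-1)^{-l-i}\Bigr]b,
\]
where the second product is taken to be $0$ if $l\notin\Z$. For $m,n\ge0$ let
\[
O'_{g,n,m}(V)=\operatorname{span}\{a\circ_{g,m}^nb\mid a,b\in V\}+(D_g+m-n)V .
\]
If $g^T=1$ and $m,n,p\in\frac1T\N$, these are the definitions of \cite{DJ08b}. Finally, let $K_{g,n,m}(V)$ be the space of all $a\in V$ such that $o_{n-m}(a)$ vanishes on $\Omega_m(M)$ for every left module $M$ and on $\Omega_n(M')$ for every right module $M'$.

\begin{proposition}\label{prop:star}
Let $M$ be a left module and $M'$ a right module.
\begin{enumerate}
\item[(1)] $o_{n-m}(a*_{g,m,p}^nb)=o_{n-p}(a)o_{p-m}(b)$ on $\Omega_m(M)$ and on $\Omega_n(M')$.
\item[(2)] $o_d(a)\Omega_m(M)\subseteq\Omega_{m+d}(M)$ and $\Omega_n(M')o_d(a)\subseteq\Omega_{n-d}(M')$.
\item[(3)] $O'_{g,n,m}(V)\subseteq K_{g,n,m}(V)$.
\end{enumerate}
\end{proposition}

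\begin{proof}
Take $d=n-m$ in \eqref{eq:B}. On $\Omega_m(M)$ and on $\Omega_n(M')$, the terms of the first sum with $e>n$ vanish, and so do the terms of the second sum with $e<-m$. For both products, $c'_e\ne0$ forces $e\le-\lambda-1<-m$. For the circle product, $c_e\ne0$ forces $e\ge\lambda'+1>n$. With \eqref{eq:D}, this proves (3).

If $l\notin\Z$, then $o_{n-p}(a)=0$ and (1) is trivial. Otherwise $\sum_{i\ge0}\binom{-l}{i}(z-1)^{-l-i}=z^{-l}$ in $\K_\infty$. Hence $c_{n-p}=1$, and every other nonzero $c_e$ has $e\ge n-p+\lfloor p\rfloor+1>n$. This proves (1).

Let $u\in\Omega_m(M)$ and $p=m+d$. If $p<0$, then $o_d(b)u=0$. If $p\ge0$, then (1) gives $o_{n-p}(a)o_d(b)u=0$ for all $n<0$, so $o_d(b)u\in\Omega_p(M)$. For right modules, use (1) with $m<0$ in the same way. This proves (2).
\end{proof}

Set $A_{g,n,m}(V)=V/K_{g,n,m}(V)$ and $A_{g,n}(V)=A_{g,n,n}(V)$. By Proposition~\ref{prop:star}, the product $*_{g,n,n}^n$ makes $A_{g,n}(V)$ an associative algebra with unit $\vac$. Through $o_0$ it acts on the left of $\Omega_n(M)$ and on the right of $\Omega_n(M')$. Theorem~\ref{thm:DJ} will show that $K_{g,n,m}(V)=O'_{g,n,m}(V)$, so for $g$ of finite order these are the algebras and bimodules of \cite{DLM98,DJ08b}.

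From now on, fix automorphisms $g_0,g_1$ and put $g_\infty=g_1g_0$. Write $N_P=N_{g_P}$ and $\hV_P=\hV_{g_P,P}$. On the lower half-plane, use the principal branches of $\log z$ and $\log(z-1)$.

For a stable subspace $E$, let $\cV(E)$ be the space of holomorphic $E$-valued functions $s$ on the lower half-plane with the following properties:
\begin{itemize}
\item $s$ continues analytically along all paths in $\C\setminus\{0,1\}$, with moderate growth at $0,1,\infty$;
\item for $P=0,1$, continuation once counterclockwise around $P$ changes $s$ into $g_Ps$.
\end{itemize}
A large counterclockwise circle goes first around $1$ and then around $0$, so it changes $s$ into $g_\infty s$. The union $\cV=\bigcup_E\cV(E)$ is an $R$-module closed under the products \eqref{eq:prod}.

We use the Riemann--Hilbert theorem in the following form (see \cite[II.5]{De70}, and recall that finitely generated projective $R$-modules are free). \emph{Every finite-dimensional representation of $\pi_1(\C\setminus\{0,1\})$ is the monodromy of a multivalued holomorphic invertible matrix function $S$ such that $S$ and $S^{-1}$ have moderate growth at $0,1,\infty$.}

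Apply this to $E$. For $s\in\cV(E)$, the function $S^{-1}s$ is single-valued of moderate growth, so its entries lie in $R$. Hence the columns of $S$ form an $R$-basis of $\cV(E)$, and their values at any point form a basis of $E$. If $g_P=e^{2\pi iB}$ on $E$, then $z^{-B}S$ (or $(z-1)^{-B}S$ for $P=1$) is an invertible meromorphic matrix near $P$. So expansion at $P$ is a map $\iota_P\colon\cV\to\hV_P$ that preserves the products and induces an isomorphism $\K_P\otimes_R\cV\cong\hV_P$.

Consequently, \emph{a $g_P$-twisted module at $P$ is the same as an $R$-linear map $\cV\to\Hom(M,M((\xi_P)))$ that sends $\vac$ to the identity and satisfies \eqref{eq:loc} and \eqref{eq:ass}.}

For $P=0,\infty$, each element of $\hV_P$ is uniquely a series $\sum_d\sigma_d(a_d)$, where $\sigma_d$ refers to $g_P$ and $a_d\in V_{g_P}^{-d}$. Let $\hV_0^m$ consist of the series involving only $d<-m$, and $\hV_\infty^n$ of those involving only $d>n$. Set
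\[
\cV^{n,m}=\{s\in\cV\mid\iota_0s\in\hV_0^m,\ \iota_\infty s\in\hV_\infty^n\}.
\]
Put $R_1=\C[(z-1)^{-1}]$ and $\eta=z(z-1)^{-2}$. Elements of $R_1$ are regular at $0$ and $\infty$, and $\eta$ has simple zeros there. So for each $s\in\cV$,
\begin{equation}\label{eq:eta}
\eta^lR_1s\subseteq\cV^{n,m}\quad\text{for all large }l .
\end{equation}

\begin{lemma}\label{lem:approx}
Let $v_0\in\hV_0$ and $v_\infty\in\hV_\infty$ take values in a stable subspace $E$. For any $m,n$ there is $s\in\cV(E)$ with $\iota_0s-v_0\in\hV_0^m$ and $\iota_\infty s-v_\infty\in\hV_\infty^n$.
\end{lemma}

\begin{proof}
Write $v_0$ and $v_\infty$ in an $R$-basis of $\cV(E)$, with coordinates in $\K_0$ and $\K_\infty$. By the Chinese remainder theorem on the affine line $\mathbb P^1\setminus\{1\}$, the ring $R$ is dense in $\K_0\times\K_\infty$. Approximate each pair of coordinates to high order.
\end{proof}

Let $W$ be a weak $g_1$-twisted module, placed at $P=1$. Write $s\cdot w=\Res_{z=1}Y_W(s,z)w$. For $m,n\ge0$ define
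\[
O^\dagger_{n,m}(W)=\operatorname{span}\{s\cdot w\mid s\in\cV^{n,m},\ w\in W\},\qquad A^\dagger_{n,m}(W)=W/O^\dagger_{n,m}(W).
\]
The next proposition shows that this extends the definition in \cite{Zhu25}.

\begin{proposition}\label{prop:circle}
If $g_0$ and $g_1$ commute, then $O^\dagger_{n,m}(W)$ is spanned by the vectors
\[
\Res_xx^{-\lambda-\lambda'-2}\,Y_W\bigl(x^{N_1}(1+x)^{L_{(0)}+N_0+\lambda}a,x\bigr)w,
\]
where $a\in V_{g_0}^\alpha\cap V_{g_\infty}^\beta$, $w\in W$, $\lambda=\lambda(m,\alpha)$ and $\lambda'=\lambda(n,-\beta)$.
\end{proposition}

\begin{proof}
Here $N_\infty=N_0+N_1$, and $V$ is the direct sum of the spaces $V_{g_0}^\alpha\cap V_{g_\infty}^\beta$. Put $\kappa=\lambda+\lambda'+2$. The elements of $\cV$ with values in one such space are the functions
\[
z^{L_{(0)}+N_0+\lambda}(z-1)^{N_1-\kappa}\rho(z),\qquad\rho\in R\otimes(V_{g_0}^\alpha\cap V_{g_\infty}^\beta).
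\]
Such a function lies in $\cV^{n,m}$ exactly when $\rho$ is regular at $0$ and $\infty$. So $\cV^{n,m}$ is spanned by the functions $s_i(a)=z^{L_{(0)}+N_0+\lambda}(z-1)^{N_1-\kappa-i}a$ with $i\ge0$.

As in \cite[Lemma 2.1.2]{Z96}, we reduce to $i=0$. By \eqref{eq:der}, the element
\[
(L_{(-1)}+\partial_z)\bigl(zs_i(a)\bigr)=s_i\bigl((L_{(-1)}+L_{(0)}+N_\infty+\lambda+1-\kappa-i)a\bigr)+s_{i+1}\bigl((N_1-\kappa-i)a\bigr)
\]
acts as zero on $W$. Since $\kappa>m+n\ge0$, the operator $N_1-\kappa-i$ is invertible. The claim follows by induction on $i$.
\end{proof}

\section{$A^\dagger_{n,m}(W)$ and $\Omega_{m,n}(\fD(W))$}

In this section we construct the regular representation $\fD(W)$, identify $A^\dagger_{n,m}(W)^*$ with one of its vacuum spaces, and deduce the bimodule structure.

\begin{definition}
Let $\fD(W)$ be the space of all $f\in W^*$ such that for each $s\in\cV$ there is $l\in\N$ with
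\[
\eta^l\langle f,Y_W(s,z)w\rangle\in R_1\quad\text{for all }w\in W.
\]
Equivalently, $\langle f,Y_W(s,z)w\rangle$ is the expansion at $1$ of a function $F(f,s,w)\in R$ whose pole orders at $0$ and $\infty$ are bounded independently of $w$. For $P=0,\infty$, define $Y^P(s,z)f\in W^*((\xi_P))$ by
\[
\langle Y^P(s,z)f,w\rangle=\iota_PF(f,s,w).
\]
\end{definition}

\begin{theorem}\label{thm:regular}
The map $Y^0$ makes $\fD(W)$ a left $g_0$-twisted module, and $Y^\infty$ makes it a right $g_\infty$-twisted module. The two actions commute.
\end{theorem}

\begin{proof}
Clearly $Y^P$ is $R$-linear and sends $\vac$ to the identity. Fix $s,t\in\cV$, and choose $k$ such that \eqref{eq:loc} and \eqref{eq:ass} hold on $W$. Let $f\in\fD(W)$, and choose $l$ as in the definition for both $s$ and $t$. Put
\[
G_w(y,z)=(y-z)^k\langle f,Y_W(s,y)Y_W(t,z)w\rangle=(y-z)^k\langle f,Y_W(t,z)Y_W(s,y)w\rangle .
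\]
The exponents of $y-1$ and of $z-1$ in $G_w$ are bounded below. Let $\zeta=\eta^l(z-1)^{-k}$, a unit of $R$. The first expression shows that $\zeta(y)\zeta(z)G_w$ has no positive powers of $y-1$. The second shows that it has no positive powers of $z-1$. Hence it lies in $R_1\otimes R_1$. So $G_w\in R\otimes R$, and its pole orders at $0$ and $\infty$ in each variable are bounded independently of $w$.

Write $Y_W(t,z)w=\sum_jw_j(z-1)^j$. Then
\[
(y-z)^k\sum_jF(f,s,w_j)(y)\,(z-1)^j=G_w(y,z).
\]
Let $P\in\{0,\infty\}$ and expand in $y$ at $P$. The sum becomes $\langle Y^P(s,y)f,Y_W(t,z)w\rangle$. This series lies in the field $\C((z-1))((\xi_P(y)))$, because the pole orders of $F(f,s,w_j)$ at $P$ are bounded independently of $j$. It therefore equals the expansion of $(y-z)^{-k}G_w$ in that field.

The expansion of $(y-z)^{-k}$ in $y$ at $P$ has coefficients in $\C[z,z^{-1}]$. So each coefficient of $(y-z)^{-k}G_w$, as a series in $\xi_P(y)$, is an element of $R$ whose pole orders at $0$ and $\infty$ are bounded independently of $w$. As $t$ is arbitrary, all coefficients of $Y^P(s,y)f$ lie in $\fD(W)$. Moreover, for $Q\in\{0,\infty\}$, the series
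\[
\langle Y^Q(t,z)(Y^P(s,y)f),w\rangle
\]
is obtained by expanding $(y-z)^{-k}G_w$ first in $y$ at $P$ and then in $z$ at $Q$. By symmetry, applying the two operators in the other order gives the expansion of the same function in the other order.

If $P\ne Q$, the two expansions of $(y-z)^{-k}$ coincide, so the actions commute. If $P=Q$, both products multiplied by $(y-z)^k$ give the expansion of $G_w$, which proves \eqref{eq:loc}. Finally, \eqref{eq:ass} for $W$ says that
\[
G_w(z+x,z)=x^k\sum_jF(f,s_{[j]}t,w)x^{-j-1}\quad\text{in }R[[x]].
\]
Expanding at $P$ proves \eqref{eq:ass} for $Y^P$.
\end{proof}

We write $o_d(a)f$ for the modes of $Y^0$ and $fo_d(a)$ for those of $Y^\infty$. If $\iota_\infty s=\sum_d\sigma_d(a_d)$ and $\iota_0s=\sum_d\sigma_d(b_d)$, the residue theorem for $F(f,s,w)$ gives
\begin{equation}\label{eq:res}
\langle f,s\cdot w\rangle=\sum_d\langle fo_d(a_d),w\rangle-\sum_d\langle o_d(b_d)f,w\rangle .
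\end{equation}
Set $\Omega_{m,n}(\fD(W))=\Omega_m(\fD(W),Y^0)\cap\Omega_n(\fD(W),Y^\infty)$.

\begin{proposition}\label{prop:dual}
As subspaces of $W^*$, we have $A^\dagger_{n,m}(W)^*=\Omega_{m,n}(\fD(W))$.
\end{proposition}

\begin{proof}
By \eqref{eq:res}, every $f\in\Omega_{m,n}(\fD(W))$ vanishes on $O^\dagger_{n,m}(W)$.

Conversely, let $f$ vanish on $O^\dagger_{n,m}(W)$, and let $s\in\cV$. With $l$ as in \eqref{eq:eta},
\[
\Res_{z=1}(z-1)^{-i}\eta^l\langle f,Y_W(s,z)w\rangle=0\qquad(i\ge0,\ w\in W).
\]
So $\eta^l\langle f,Y_W(s,z)w\rangle\in R_1$, and $f\in\fD(W)$.

Let $a$ lie in a stable subspace $E$. Choose $m'\ge m$ and $n'\ge n$ such that $o_e(E)f=0$ for $e<-m'$ and $fo_e(E)=0$ for $e>n'$. Given $d<-m$, Lemma~\ref{lem:approx} provides $s\in\cV(E)$ with $\iota_0s-\sigma_d(a)\in\hV_0^{m'}$ and $\iota_\infty s\in\hV_\infty^{n'}$. Then $s\in\cV^{n,m}$, and \eqref{eq:res} gives $o_d(a)f=0$. Exchanging the roles of $0$ and $\infty$ gives $fo_d(a)=0$ for $d>n$.
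\end{proof}

Let $a,b\in V$ and $p\ge0$. By Lemma~\ref{lem:approx} there are $s,s'\in\cV$ with
\[
\iota_\infty s-\sigma_{n-p}(a)\in\hV_\infty^n,\quad\iota_0s\in\hV_0^m,\qquad\qquad
\iota_0s'+\sigma_0(b)\in\hV_0^m,\quad\iota_\infty s'\in\hV_\infty^n .
\]
Define $a\uast_{m,p}^nw=s\cdot w$ and $w\dast b=s'\cdot w$, and write $a\uast w$ when $p=n$. Modulo $O^\dagger_{n,m}(W)$, these vectors do not depend on the choices. For $f\in\Omega_{m,n}(\fD(W))$, formula \eqref{eq:res} gives
\begin{equation}\label{eq:pair}
\langle f,a\uast_{m,p}^nw\rangle=\langle fo_{n-p}(a),w\rangle,\qquad
\langle f,w\dast b\rangle=\langle o_0(b)f,w\rangle .
\end{equation}

\begin{theorem}\label{thm:bimodule}
For all automorphisms $g_0,g_1$, every weak $g_1$-twisted module $W$, and all $m,n\ge0$, the operations $\uast$ and $\dast$ make $A^\dagger_{n,m}(W)$ an $A_{g_\infty,n}(V)$-$A_{g_0,m}(V)$-bimodule.
\end{theorem}

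\begin{proof}
By Theorem~\ref{thm:regular} and Proposition~\ref{prop:star}, the space $\Omega_{m,n}(\fD(W))$ carries commuting actions of $A_{g_0,m}(V)$ on the left and $A_{g_\infty,n}(V)$ on the right. By Proposition~\ref{prop:dual}, its annihilator in $W$ is $O^\dagger_{n,m}(W)$. So \eqref{eq:pair} shows that both operations preserve $O^\dagger_{n,m}(W)$ and factor through the two algebras.

For $f\in\Omega_{m,n}(\fD(W))$ and $a,a'\in V$,
\[
\langle f,(a*_{g_\infty,n,n}^na')\uast w\rangle=\langle fo_0(a)o_0(a'),w\rangle=\langle f,a\uast(a'\uast w)\rangle .
\]
The right module axiom and the unit axioms follow in the same way. Both $(a\uast w)\dast b$ and $a\uast(w\dast b)$ pair with $f$ to give $\langle o_0(b)fo_0(a),w\rangle$, so the actions commute.
\end{proof}

\section{$A^\diamond_{n,m}(W)$ and $\Omega^\diamond_{m,n}(\fD(W))$}

We now impose translation relations and assemble the resulting quotients into a graded module. In this section only, assume that $N_0=N_\infty$, and call this operator $N$. It commutes with $g_0$ and $g_\infty$, so it acts on $\cV$. Let $D$ be an operator on $W$ such that
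\begin{equation}\label{eq:compat}
[D,Y_W(s,z)]=z\partial_zY_W(s,z)+Y_W\bigl((L_{(0)}+N-z\partial_z)s,z\bigr)\qquad(s\in\cV).
\end{equation}
The bracket formulas for $L_{(-1)}$ and $L_{(0)}$ give two basic cases.
\begin{itemize}
\item $V$ is a vertex operator algebra, $g_0$ and $g_\infty$ are semisimple, and $D=L_{(-1)}+L_{(0)}$. This includes the setting of \cite{Zhu25}.
\item $W=V$, $g_1=1$, $g_0=g_\infty=g$ is arbitrary, and $D=D_g$.
\end{itemize}
Set
\[
A^\diamond_{n,m}(W)=W/\bigl(O^\dagger_{n,m}(W)+(D+m-n)W\bigr),\qquad
A^\diamond_{\square,m}(W)=\bigoplus_{n\ge0}A^\diamond_{n,m}(W).
\]
Let $D^*$ be the transpose of $D$. By Proposition~\ref{prop:dual}, the dual of $A^\diamond_{n,m}(W)$ is
\[
\Omega^\diamond_{m,n}(\fD(W))=\{f\in\Omega_{m,n}(\fD(W))\mid D^*f=(n-m)f\}.
\]

\begin{theorem}\label{thm:diamond}
The space $A^\diamond_{n,m}(W)$ is a quotient bimodule of $A^\dagger_{n,m}(W)$. The space $A^\diamond_{\square,m}(W)$ is a graded left $g_\infty$-twisted module, in which $o_{n-p}(a)$ maps $A^\diamond_{p,m}(W)$ to $A^\diamond_{n,m}(W)$ by $w\mapsto a\uast_{m,p}^nw$. This action commutes with that of $A_{g_0,m}(V)$. Hence $A^\diamond_{\square,m}(W)\otimes_{A_{g_0,m}(V)}U$ is a graded $g_\infty$-twisted module for every left $A_{g_0,m}(V)$-module $U$.
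\end{theorem}

\begin{proof}
By \eqref{eq:compat}, $D^*$ preserves $\fD(W)$, and for $P=0,\infty$ we have
\[
Y^P(s,z)\circ D^*-D^*\circ Y^P(s,z)=z\partial_zY^P(s,z)+Y^P\bigl((L_{(0)}+N-z\partial_z)s,z\bigr).
\]
Both sides are $\K_P$-linear in $s$, so the identity holds for $s\in\hV_P$. Take $s=\sigma_d(a)$, on which $L_{(0)}+N-z\partial_z$ acts as $d+1$, and take residues. We find that a mode of degree $d$ of either action lowers eigenvalues of $D^*$ by $d$. With Proposition~\ref{prop:star}(2), this gives
\[
o_0(b)\,\Omega^\diamond_{m,n}(\fD(W))\subseteq\Omega^\diamond_{m,n}(\fD(W)),\qquad
\Omega^\diamond_{m,n}(\fD(W))\,o_{n-p}(a)\subseteq\Omega^\diamond_{m,p}(\fD(W)).
\]
By \eqref{eq:pair}, all the operations in the statement are therefore well defined, and these modes are their transposes.

On $A^\diamond_{\square,m}(W)$, let a mode act as zero when it would produce a negative degree. The truncation and vacuum conditions are clear. Identity \eqref{eq:B} holds because its transpose holds in the right module $\fD(W)$. So Lemma~\ref{lem:modes} gives the module structure. The two actions commute by Theorem~\ref{thm:regular}.
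\end{proof}

\section{Fusion rules}

In this section $g_0$ and $g_1$ are again arbitrary. Let $M$ be a left $g_0$-twisted module and $M'$ a right $g_\infty$-twisted module.

\begin{definition}
An \emph{intertwining map} is a trilinear form $\Phi$ on $M'\times W\times M$ such that, for all $s\in\cV$ and all $u',w,u$, the series
\[
\Phi(u'Y_{M'}(s,z),w,u),\qquad\Phi(u',Y_W(s,z)w,u),\qquad\Phi(u',w,Y_M(s,z)u)
\]
are the expansions at $\infty$, $1$ and $0$ of one element of $R$. The space of these forms is denoted by $\cI(M',W,M)$.
\end{definition}

For commuting automorphisms of finite order, this condition is the Jacobi identity for an intertwining operator evaluated at $1$, up to the choice of branches. In general, the assignment $(u',u)\mapsto\Phi(u',\cdot,u)$ identifies $\cI(M',W,M)$ with the space of bilinear maps $M'\times M\to\fD(W)$ that are module homomorphisms in each variable.

By Theorem~\ref{thm:regular}, Proposition~\ref{prop:star} and Lemma~\ref{lem:modes}, the space
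\[
\cH(M)=\bigcup_{n\ge0}\Hom_V\bigl(M,\Omega_n(\fD(W),Y^\infty)\bigr)
\]
is a right $g_\infty$-twisted module, and the $n$th term of the union is $\Omega_n(\cH(M))$. Thus
\begin{equation}\label{eq:adj}
\cI(M',W,M)=\Hom_V(M',\cH(M))\quad\text{whenever }M'=\bigcup_n\Omega_n(M').
\end{equation}

A left $A_{g_0,m}(V)$-module $U$ has a \emph{generalized Verma module} $\overline M(U)$, characterized by
\[
\Hom_V(\overline M(U),M)=\Hom_{A_{g_0,m}(V)}(U,\Omega_m(M)).
\]
To construct it, take a set of representatives of the homomorphisms $U\to\Omega_m(M_i)$ whose image generates $M_i$. By Lemma~\ref{lem:modes} and Proposition~\ref{prop:star}(2), the space $\bigcup_p\prod_i\Omega_p(M_i)$ is a module. Then $\overline M(U)$ is the submodule generated by the diagonal image of $U$. In the same way, a right $A_{g_\infty,n}(V)$-module $U'$ gives a right module $\overline M(U')$.

\begin{theorem}\label{thm:fusion}
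Restriction gives an isomorphism
\[
\cI\bigl(\overline M(U'),W,\overline M(U)\bigr)\cong\bigl(U'\otimes_{A_{g_\infty,n}(V)}A^\dagger_{n,m}(W)\otimes_{A_{g_0,m}(V)}U\bigr)^*.
\]
A vector $w$ lies in $O^\dagger_{n,m}(W)$ if and only if $\Phi(u',w,u)=0$ for all $M'$, $M$, all $\Phi\in\cI(M',W,M)$, and all $u'\in\Omega_n(M')$ and $u\in\Omega_m(M)$.
\end{theorem}

\begin{proof}
The universal property of $\overline M(U)$, Proposition~\ref{prop:dual} and \eqref{eq:pair} give
\[
\Omega_n\bigl(\cH(\overline M(U))\bigr)=\Hom_{A_{g_0,m}(V)}\bigl(U,\Omega_{m,n}(\fD(W))\bigr)=\bigl(A^\dagger_{n,m}(W)\otimes_{A_{g_0,m}(V)}U\bigr)^*.
\]
Now apply \eqref{eq:adj} and the universal property of $\overline M(U')$.

Each functional $\Phi(u',\cdot,u)$ in the second statement lies in $\Omega_{m,n}(\fD(W))$. Taking $U$ and $U'$ to be the regular modules shows that every element of $\Omega_{m,n}(\fD(W))$ has this form. Proposition~\ref{prop:dual} finishes the proof.
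\end{proof}

For the rest of this section, $V$ is a vertex operator algebra of CFT type, so $V_k=0$ for $k<0$ and $V_0=\C\vac$. We also assume that $V$ is $C_2$-cofinite, so the vectors $a_{(-2)}b$ span a subspace of finite codimension. The next proof adapts the weight filtration arguments of \cite{GN03,NT05}.

\begin{theorem}\label{thm:finite}
If $W$ is finitely generated, then $A^\dagger_{n,m}(W)$ is finite-dimensional for all $m,n\ge0$.
\end{theorem}

\begin{proof}
Let $W^0$ be a finite-dimensional generating subspace. Let $W^r$ be spanned by the vectors $s_1\cdot s_2\cdots s_j\cdot w$ with $w\in W^0$, $s_i\in\cV(V_{k_i})$ and $\sum k_i\le r$. Since $R$ is dense in $\K_1$, we have $W=\bigcup_rW^r$. Each $s\in\cV(V_k)$ induces an operator $\bar s$ of degree $k$ on $\gr W$. These operators are scalars when $k=0$.

For $s\in\cV(V_k)$ and $t\in\cV(V_{k'})$, the product $s_{[j]}t$ is the sum of the pointwise product $s_{(j)}t$, of weight $k+k'-j-1$, and terms of lower weight. By \eqref{eq:Bor} with $j=0$, the operators $\bar s$ therefore generate a commutative algebra $B$, and $\gr W=BW^0$. The series $Y_W(s,z)$ induces a series $\bar Y(s)$ with coefficients in $B$. It lies in $B((z-1))$, because an element of $B$ that kills $W^0$ is zero. The cases $j=-1,-2$ of \eqref{eq:Bor} give
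\[
\bar Y(s_{(-1)}t)=\bar Y(s)\bar Y(t),\qquad\bar Y(s_{(-2)}t)=0 .
\]

Choose $k_0$ such that $V_k$ is spanned by vectors $a_{(-2)}b$ for all $k>k_0$. For such $k$, the map of free $R$-modules
\[
\bigoplus_{i+j=k-1}\cV(V_i)\otimes_R\cV(V_j)\longrightarrow\cV(V_k),\qquad s\otimes t\mapsto s_{(-2)}t,
\]
is onto at every point of $\C\setminus\{0,1\}$, and hence onto. So $\bar Y$ vanishes in weights above $k_0$. It follows that $\bar Y(s)^{k_0+1}=0$ for every $s$ of positive weight. Reducing modulo each prime ideal of $B$ shows that all coefficients of $\bar Y(s)$ are nilpotent. Thus $B$ is generated by the nilpotent elements $\bar s$ with $s\in\cV(V_k)$ and $1\le k\le k_0$.

Let $I\subseteq B$ be the ideal generated by the $\bar s$ with $s\in\cV^{n,m}$ homogeneous. Let $s$ belong to an $R$-basis of $\cV(V_k)$, and let $l$ be large. Then $\overline{\varphi s}\in I$ for $\varphi\in\eta^lR_1$, by \eqref{eq:eta}. Also $\overline{\varphi s}=0$ if $\varphi\in R$ vanishes to order at least $l$ at $1$. These two spaces of functions together have finite codimension in $R$, because $\eta^lR_1$ contains a function with a pole of each order $i\ge2l$ at $1$.

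Hence $B/I$ is generated by finitely many nilpotent elements, and so it is finite-dimensional. Then so is $\gr W/I\gr W$, which maps onto $\gr A^\dagger_{n,m}(W)$.
\end{proof}

Call a left or right module \emph{grading-restricted} if it is the direct sum of the generalized eigenspaces of $o_0(\omega)$ and, for each $c$, those with eigenvalue at most $c$ have finite total dimension. By \eqref{eq:B} with $\psi=z^{-1}$ and \eqref{eq:D},
\[
[o_0(\omega),o_d(a)]=d\,o_d(a)-o_d(N_ga).
\]
So $o_d(a)$ shifts generalized eigenvalues by $d$ in a left module and by $-d$ in a right module. In particular, a grading-restricted module is the union of its subspaces $\Omega_n$. By Lemma~\ref{lem:modes}, the graded dual $X\mapsto X^\vee$, with transposed modes, exchanges grading-restricted left and right modules.

\begin{corollary}\label{cor:tensor}
Let $W$ be finitely generated, and let $M$ be generated by a finite-dimensional subspace $U$ of some $\Omega_m(M)$. Then there is a grading-restricted $g_1g_0$-twisted module $W\boxtimes M$ such that
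\[
\Hom_V(W\boxtimes M,X)\cong\cI(X^\vee,W,M),
\]
naturally in the grading-restricted $g_1g_0$-twisted module $X$. These spaces are finite-dimensional when $X^\vee$ is finitely generated.
\end{corollary}

\begin{proof}
Put $\cH=\cH(M)$, and assume $\cH\ne0$. The space $\Omega_n(\cH)$ embeds in $\Hom(U,A^\dagger_{n,m}(W)^*)$, so it is finite-dimensional. Hence $\cH$ is the direct sum of the generalized eigenspaces $\cH_{[h]}$ of $o_0(\omega)$.

Let $0\ne u\in\cH_{[h]}$, say $u\in\Omega_n(\cH)$. The spaces $uo_d(V)\subseteq\cH_{[h-d]}$ with $d\ge0$ all lie in $\Omega_n(\cH)$. So there is a largest $d\ge0$ with $uo_d(V)\ne0$. Then $u\in\Omega_d(\cH)$ and $uo_d(V)\subseteq\Omega_0(\cH)$. Hence $h-d\ge h_0$, where $h_0$ is the least eigenvalue of $o_0(\omega)$ on $\Omega_0(\cH)$. This shows that $\cH_{[h]}\subseteq\Omega_{h-h_0}(\cH)$, so $\cH$ is grading-restricted.

Set $W\boxtimes M=\cH^\vee$ and apply \eqref{eq:adj}. For the last assertion, a homomorphism $X^\vee\to\cH$ is determined by the images of finitely many generators, and these lie in one $\Omega_n(\cH)$.
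\end{proof}

\section{Dong and Jiang's conjecture}

We return to a general graded vertex algebra $V$. Let $g$ be any automorphism, and take $W=V$, $g_1=1$ and $g_0=g_\infty=g$. By Proposition~\ref{prop:circle}, $O^\dagger_{n,m}(V)$ is the span of the circle products $a\circ_{g,m}^nb$. As in \cite{DJ08b}, let $O''_{g,n,m}(V)$ be spanned by the vectors
\[
v*_{g,m,p_3}^n\bigl((a*_{g,p_1,p_2}^{p_3}b)*_{g,m,p_1}^{p_3}c-a*_{g,m,p_2}^{p_3}(b*_{g,m,p_1}^{p_2}c)\bigr),
\]
and let
\[
O'''_{g,n,m}(V)=\sum_{p_1,p_2}\bigl(V*_{g,p_1,p_2}^nO'_{g,p_2,p_1}(V)\bigr)*_{g,m,p_1}^nV .
\]
Here $v,a,b,c\in V$, and we allow all $p_1,p_2,p_3\ge0$.

\begin{lemma}\label{lem:vac}
For $f\in\fD(V)$, $a\in V$ and $d\in\C$, we have $\langle o_d(a)f,\vac\rangle=\langle fo_d(a),\vac\rangle$. Denote this number by $f_d(a)$. It vanishes for all but finitely many $d$, and
\[
\langle f,a\rangle=\sum_df_d(a).
\]
\end{lemma}

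\begin{proof}
Let $a\in V_g^\alpha$ and $s=z^{L_{(0)}+N_g+\alpha}a\in\cV$. By the creation property, $Y(s(1+x),x)\vac$ is a power series in $x$ with constant term $a$. So $F(f,s,\vac)\in R$ has no pole at $1$, and its value there is $\langle f,a\rangle$. It is therefore a Laurent polynomial in $z$, equal to its expansions at both $0$ and $\infty$:
\[
F(f,s,\vac)=\sum_d\langle o_d(a)f,\vac\rangle z^{d+\alpha}=\sum_d\langle fo_d(a),\vac\rangle z^{d+\alpha}.
\]
Compare coefficients and put $z=1$.
\end{proof}

\begin{theorem}\label{thm:DJ}
For every automorphism $g$ and all $m,n\ge0$,
\[
O'_{g,n,m}(V)=K_{g,n,m}(V)=\{a\in V\mid o_{n-m}(a)\Omega_m(M)=0\text{ for all left modules }M\}.
\]
In particular, $O''_{g,n,m}(V)+O'''_{g,n,m}(V)\subseteq O'_{g,n,m}(V)$.
\end{theorem}

\begin{proof}
Call the third space $K'$. By Proposition~\ref{prop:star}(3), $O'_{g,n,m}(V)\subseteq K_{g,n,m}(V)\subseteq K'$.

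Let $a\in K'$, and let $f\in V^*$ vanish on $O'_{g,n,m}(V)$. Then $f\in\Omega_{m,n}(\fD(V))$ by Proposition~\ref{prop:dual}, and $f\circ D_g=(n-m)f$. For any polynomial $\chi$, Lemma~\ref{lem:vac} and \eqref{eq:D} give
\[
\chi(n-m)\langle f,a\rangle=\langle f,\chi(D_g)a\rangle=\sum_d\chi(d)f_d(a).
\]
Choose $\chi$ with $\chi(n-m)=1$ that vanishes at the finitely many other $d$ with $f_d(a)\ne0$. Then $\langle f,a\rangle=\langle o_{n-m}(a)f,\vac\rangle$. This is zero, since $a\in K'$ and $f\in\Omega_m(\fD(V),Y^0)$. As $f$ was arbitrary, $a\in O'_{g,n,m}(V)$.

For the last assertion, apply Proposition~\ref{prop:star} on $\Omega_m(M)$. The two terms of a generator of $O''_{g,n,m}(V)$ both act as
\[
o_{n-p_3}(v)\,o_{p_3-p_2}(a)\,o_{p_2-p_1}(b)\,o_{p_1-m}(c),
\]
so they cancel. A generator of $O'''_{g,n,m}(V)$ acts as $o_{n-p_2}(a)o_{p_2-p_1}(b)o_{p_1-m}(c)$ with $b\in O'_{g,p_2,p_1}(V)$. This vanishes because $o_{p_1-m}(c)\Omega_m(M)\subseteq\Omega_{p_1}(M)$. So both spaces lie in $K'$.
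\end{proof}

\begin{remark}
The term $N_g$ in the translation relations cannot be dropped. Let $V$ be the Heisenberg vertex operator algebra of $\mathfrak h=\C^3$. Let $g=e^{2\pi iN}$, where $N\in\mathfrak{so}(\mathfrak h)$ is nilpotent and $Ne_1=e_2$ with $(e_2|e_2)=1$. By \eqref{eq:B} with $\psi=z^{-1}$, we have $[o_0(e_1),o_0(e_2)]=1$. So $o_0((L_{(-1)}+L_{(0)})e_1)=-o_0(e_2)$ is nonzero on every nonzero $\Omega_0(M)$. Such modules $M$ are constructed in \cite{B16}.
\end{remark}

Finally, we determine the quotient by the circle products alone. For $-m\le d\le n$, put
\[
n_d=\min(n,m+d),\qquad m_d=\min(m,n-d).
\]
Then $n_d,m_d\ge0$ and $n_d-m_d=d$.

\begin{theorem}\label{thm:decomp}
For every automorphism $g$ and all $m,n\ge0$, the quotient maps induce an isomorphism
\[
V/\operatorname{span}\{a\circ_{g,m}^nb\mid a,b\in V\}\ \cong\bigoplus_{-m\le d\le n}A_{g,n_d,m_d}(V),
\]
and $D_g$ acts on the $d$th summand as the scalar $d$. In particular,
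\[
O'_{g,n,m}(V)/O^\dagger_{n,m}(V)\cong\bigoplus_{-m\le d\le n,\ d\ne n-m}A_{g,n_d,m_d}(V).
\]
\end{theorem}

\begin{proof}
A vector of $V_g^\alpha$ has zero image in the $d$th summand unless $d\in-\alpha+\Z$, and only finitely many such $d$ lie between $-m$ and $n$. Since $\cV^{n,m}\subseteq\cV^{n_d,m_d}$, we have
\[
O^\dagger_{n,m}(V)\subseteq O^\dagger_{n_d,m_d}(V)\subseteq K_{g,n_d,m_d}(V).
\]
So the map is well defined, and \eqref{eq:D} gives the action of $D_g$.

Let $a\in V_g^{-d}$. Choose a polynomial $\chi$ with $\chi(d)=1$ that vanishes at the other points of $d+\Z$ between $-m$ and $n$. Then $\chi(D_g)a$ maps to the class of $a$ in the $d$th summand and to zero in the others. This proves surjectivity.

Suppose that $a$ has zero image, and let $f\in\Omega_{m,n}(\fD(V))$. We claim that $f_d(a)=0$ for all $d$. If $d<-m$, then $o_d(a)f=0$, and if $d>n$, then $fo_d(a)=0$. Otherwise $a\in K_{g,n_d,m_d}(V)$, and either $m_d=m$ or $n_d=n$. In the first case $o_d(a)f=0$, and in the second $fo_d(a)=0$. So $\langle f,a\rangle=0$ by Lemma~\ref{lem:vac}, and $a\in O^\dagger_{n,m}(V)$ by Proposition~\ref{prop:dual}. This proves injectivity.

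The last formula follows because the summand with $d=n-m$ is $V/O'_{g,n,m}(V)$.
\end{proof}

\begin{corollary}
Let $V$ be a vertex operator algebra of CFT type with $\omega\ne0$. Let $g=1$ and $m,n\in\N$, and omit $g$ from the notation. The circle products span $O'_{n,m}(V)$ if and only if either $m=n=0$, or $m=n=1$ and $A_{1,0}(V)=A_{0,1}(V)=0$.
\end{corollary}

\begin{proof}
Note that $\vac\in\Omega_0(V)$. If $m\ne n$, the summand with $d=0$ is nonzero, since $o_0(\vac)\vac=\vac$. If $m=n\ge2$, the summand with $d=2$ is nonzero, since $o_2(\omega)\vac=\omega$. The two remaining cases are read off from Theorem~\ref{thm:decomp}.
\end{proof}

\end{document}
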